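\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\setlist[enumerate]{label=(\roman*),nosep}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Regularity for the Kobayashi Metric and\\ the Pluricomplex Green Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lempert, the Kobayashi distance, the Kobayashi--Royden metric and the pluricomplex Green function of a smooth strongly linearly convex domain are smooth. We determine their regularity when the boundary has only finitely many derivatives. If the boundary is $C^{k,\alpha}$ with $k\ge2$ and $0\le\alpha\le1$, then all three are $C^{k,\alpha}$ away from the diagonal or the zero section, and this is optimal. The case of a $C^2$ boundary is included. If $0<\alpha<1$, then the Green function is $C^{k,\alpha}$ up to the boundary, jointly in both variables. Examples show that the last statement fails for $\alpha=0$ and $\alpha=1$, and that the extremal discs themselves do suffer a loss of H\"older regularity at the boundary.
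\end{abstract}
{\small\tableofcontents}

\section{Introduction}

We write $C^{k,\alpha}$, $0\le\alpha\le1$, for the H\"older classes, with $C^{k,0}=C^k$.

A bounded domain $D=\{\rho<0\}\subset\C^n$, $n\ge2$, with $C^2$ boundary is \textbf{strongly linearly convex} if the real Hessian of the defining function $\rho$ is positive definite on every complex tangent space of $\partial D$. Strongly convex domains are examples. Let $K_D$ be the Kobayashi distance, $\kappa_D$ the Kobayashi--Royden metric, and $G_D(z,\cdot)$ the pluricomplex Green function with pole $z$. The last is the plurisubharmonic solution of
$$(dd^cu)^n=0\ \text{ in }D\setminus\{z\},\qquad u|_{\partial D}=0,\qquad u(w)=\log|w-z|+O(1).$$
Let $\Delta$ denote the diagonal. The basic result on these objects is the following.

\setcounter{thm}{-1}
\begin{prop}[Lempert \cite{L81,L84}; see also \cite{KW}]\label{Prop::Lempert}
Let $D$ be strongly linearly convex. Then $K_D$ and $\kappa_D$ coincide with the Carath\'eodory distance and metric, and $G_D=\log\tanh K_D$. If $\partial D$ is $C^\infty$, then $K_D$ and $G_D$ are $C^\infty$ off $\Delta$, and $\kappa_D$ is $C^\infty$ off the zero section.
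\end{prop}

\subsection{The main results}

Our subject is the finitely smooth version of Proposition \ref{Prop::Lempert}. The equation for $G_D$ is degenerate, so the Schauder theory does not apply to it. Nevertheless no regularity is lost.

\begin{thm}\label{Thm::Int}
Let $k\ge2$, $0\le\alpha\le1$, and let $D$ be strongly linearly convex with $C^{k,\alpha}$ boundary. Then
$$K_D,\ G_D\in C^{k,\alpha}_\loc\big((D\times D)\setminus\Delta\big),\qquad \kappa_D\in C^{k,\alpha}_\loc\big(D\times(\C^n\setminus\{0\})\big).$$
Moreover the function $\hat G(z,v,t):=G_D(z,z+tv)-\log|t|$, extended by $\log\kappa_D(z,v)$ at $t=0$, is $C^{k,\alpha}_\loc$ on the set of $(z,v,t)\in D\times(\C^n\setminus\{0\})\times\C$ with $z+tv\in D$.
\end{thm}

In particular, on a $C^2$ domain $G_D(z,\cdot)$ is a classical solution of the Monge--Amp\`ere equation. At the boundary we obtain the exact counterpart of Kellogg's theorem for the Laplacian.

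\begin{thm}\label{Thm::Bdy}
If $0<\alpha<1$ in Theorem \ref{Thm::Int}, then $G_D\in C^{k,\alpha}_\loc\big((\overline D\times\overline D)\setminus\Delta\big)$.
\end{thm}

For $z\in D$ and a unit vector $e$, let $f_{(z,e)}$ be the extremal disc through $z$ in the direction $e$ (Proposition \ref{Prop::Geo}). Both theorems are optimal, and the second has no analogue for these discs.

\begin{thm}\label{Thm::Sharp}
Let $k\ge2$.
\begin{enumerate}
\item For every real function $\phi\in C^{k,\alpha}(\mathbb{CP}^{n-1})$ and every small $\eps>0$ there is a strongly convex $C^{k,\alpha}$ domain with $\kappa_D(0,w)=e^{G_D(0,w)}=|w|(1+\eps\phi([w]))$ for $w\in D\setminus\{0\}$.
\item There is a strongly convex $C^k$ domain $D\ni0$ with $G_D(0,\cdot)\notin C^{k-1,1}_\loc(\overline D\setminus\{0\})$. Hence Theorem \ref{Thm::Bdy} fails for $\alpha=0$ and for $\alpha=1$.
\item For $0<\alpha<1$ there is a strongly convex $C^{k,\alpha}$ domain $D\ni0$ in $\C^2$ for which the map $e\mapsto f_{(0,e)}(1)$ from the unit sphere to $\partial D$ is not $C^{k-1,\alpha}$.
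\end{enumerate}
\end{thm}

The map in (iii) is Lempert's circular representation of $\partial D$. It is always $C^{k-1,\beta}$ for $\beta<\alpha$.

Since two derivatives are available on every $C^2$ domain, we can also compute Hessians.

\begin{thm}\label{Thm::Convex}
Let $D$ be strongly linearly convex. Then every Kobayashi ball in $D$ is strongly linearly convex, and every indicatrix $\{v:\kappa_D(z,v)<1\}$ is strongly convex.
\end{thm}

\subsection{Historical remarks}

The argument of \cite{L81} requires a $C^6$ boundary and loses several derivatives. In \cite{L86} Lempert treated $C^{k,\alpha}$ boundaries with $k\ge2$ and $0<\alpha<1$. The resulting statement, as recorded by Huang and Wang \cite[Section 1]{HW}, is that $G_D(z,\cdot)$ is $C^{k-1,\alpha-\eps}$ on $\overline D\setminus\{z\}$. We know of no better statement in the literature. Lempert also expressed the gradient of $G_D$ through the dual map of an extremal disc, and this converts $C^{k-1,\beta}$ estimates for discs and their duals into $C^{k,\beta}$ estimates for $G_D$. What is at stake, then, is the endpoint exponent, together with the classes $C^k$ and $C^{k,1}$. For discs normalized at a boundary point, Wang \cite{W} obtained $C^{k-3,\alpha-\eps}$ dependence on parameters when $k\ge4$.

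A loss of $\eps$ is typical for families of discs. It occurs for Bishop's equation (see \cite[Part IV]{MP}) and in the recent work of Q.~Yao \cite{QY} on the homogeneous Monge--Amp\`ere equation over a disc. Theorem \ref{Thm::Sharp}(iii) shows that in Lempert's theory it cannot be removed at the level of the discs.

Some convexity is necessary. On a smooth strongly pseudoconvex domain the Green function is $C^{1,1}$ \cite{Gu,Bl}, but it need not be $C^2$ up to the boundary \cite{BD}.

Nikolov and Zwonek \cite[Section 3.1]{NZ} proved that the Kobayashi balls of a strongly linearly convex domain are $\C$-strictly $\C$-convex, and suggested that they should be strongly linearly convex. Theorem \ref{Thm::Convex} confirms this. For smooth boundaries, convexity statements of this kind are closely related to Lempert's duality \cite{L85}.

\subsection{Idea of the proof}

An extremal disc and its dual map solve a Riemann--Hilbert problem on the conormal bundle of $\partial D$. This bundle is of class $C^{k-1,\alpha}$ and is totally real \cite{We}. Solving the linearized problem involves the Hilbert transform, which is unbounded on $L^\infty$. That is the source of the $\eps$.

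For Theorem \ref{Thm::Int} we measure the discs in a norm weaker than $L^\infty$, on which singular integrals are bounded. This preserves the full exponent in the parameter, and holomorphy restores pointwise bounds in the interior. L.~Yao \cite{LY} used this device, with Besov norms, for families of elliptic structures. We use the $L^p$ norms, which need only continuous coefficients; for $L^p$ methods with $C^1$ totally real boundary conditions see \cite{S}. Lempert's gradient formula then gains one derivative.

At the boundary the derivatives of order $k-1$ of the discs may fail to be $C^{0,\alpha}$, so Theorem \ref{Thm::Bdy} requires a cancellation. Derivatives with at least one direction along the disc are controlled by interpolation. The remaining ones enter $D^kG_D$ only through the real part of a symplectic pairing. The conormal bundle is Lagrangian for this pairing, as in Donaldson's description \cite{Do} of Monge--Amp\`ere foliations. The real part is therefore small on the circle, and we bound it inside by the maximum principle, without using the Hilbert transform.

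\subsection{Notation and organization}

$\D$ is the unit disc, $\T$ is its boundary, and $H^p\subset L^p(\T)$ is the (vector-valued) Hardy space. For $0<\gamma<1$, $[\cdot]_\gamma$ and $\|\cdot\|_{C^\gamma}$ are the H\"older seminorm and norm on $\T$. For holomorphic functions the norm is equivalent to the one on $\cD$. We put $z\cdot w=\sum z_jw_j$ and $\rho_z=(\partial\rho/\partial z_j)_j$. Throughout, $D$ is as in Theorem \ref{Thm::Int}, $G=G_D$, and
$$m:=k-1\ge1.$$
Constants implied by $\lesssim$ and $O(\cdot)$ are locally uniform in the parameters.

We use four classical facts. Here $\delta_hV(\zeta):=V(e^{ih}\zeta)-V(\zeta)$, $1<p<\infty$ and $0<\gamma<1$.
\begin{enumerate}[label=(F\arabic*)]
\item (Riesz, Privalov.) If $V\in H^1$ and $V(0)=0$, then $\|V\|_{L^p}\le C_p\|\re V\|_{L^p}$ and $[V]_\gamma\le C_\gamma[\re V]_\gamma$.
\item $\|V\|_{C^\beta}\lesssim\|V\|_{L^\infty}^{1-\beta/\gamma}\|V\|_{C^\gamma}^{\beta/\gamma}$ for $0<\beta<\gamma$. This also holds for $\gamma=1$ with the Lipschitz norm.
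\item (Marchaud.) A bounded continuous function whose second differences of step $h$ are $O(|h|^\gamma)$ is locally $C^{0,\gamma}$, with a corresponding bound.
\item (Hardy--Littlewood.) Let $V\in L^p$ and $\|\delta_hV\|_{L^p}=O(|h|^\gamma)$. Then $V\in L^q$ when $1/q>1/p-\gamma$, and $V\in C^{\gamma-1/p}$ when $\gamma p>1$.
\end{enumerate}

Section \ref{Sec::RH} contains the linear estimates and Section \ref{Sec::Geo} the geometry of extremal discs. Section \ref{Sec::Para} treats the dependence on parameters. Theorems \ref{Thm::Int}, \ref{Thm::Bdy} and \ref{Thm::Convex} are proved in Section \ref{Sec::Main}, and Theorem \ref{Thm::Sharp} in Section \ref{Sec::Sharp}.

\section{Riemann--Hilbert Problems with Rough Coefficients}\label{Sec::RH}

In this section $B$ is a continuous complex matrix function on $\T$, not necessarily square, with $|B(\zeta)\xi|\ge c|\xi|$ for some $c>0$. The following lemma is of a standard type. We prove it in the form we need.

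\begin{lem}\label{Lem::RH}
\begin{enumerate}
\item For $1<p<\infty$ there are $C$ and $J$ such that
$$\|U\|_{L^p}\le C\Big(\|\re BU\|_{L^p}+\sum_{j=0}^J|\hat U(j)|\Big),\qquad U\in H^p.$$
\item Let $B\in C^\gamma$, $0<\gamma<1$. If $U\in H^q$ for some $q>1$ and $\re BU\in C^\gamma$, then $U\in C^\gamma$ and
\begin{equation}\label{Eq::RHHold}
\|U\|_{C^\gamma}\le C\big(\|\re BU\|_{C^\gamma}+\|U\|_{L^1}\big).
\end{equation}
Here $C$ depends only on $\gamma$, $c$, $\|B\|_{C^\gamma}$ and the dimensions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_0$ be a Fej\'er mean of $B$, of degree $J$, with $\|B-B_0\|_{L^\infty}\le\eta$. Suppose first that $\hat U(j)=0$ for $j\le J$. Then (F1) applies to $B_0U$, and
$$c\|U\|_{L^p}\le C_p\|\re B_0U\|_{L^p}+\eta\|U\|_{L^p}\le C_p\|\re BU\|_{L^p}+(C_p+1)\eta\|U\|_{L^p}.$$
For small $\eta$ the last term is absorbed. For general $U$ we subtract the Taylor polynomial of degree $J$. This proves (i).

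Next we prove \eqref{Eq::RHHold} assuming $U\in C^\gamma$. Now $J$ can be chosen in terms of $\eta$, $\gamma$ and $[B]_\gamma$. We have
$$c[U]_\gamma\le[BU]_\gamma+[B]_\gamma\|U\|_{L^\infty},\qquad[(B-B_0)U]_\gamma\le\eta[U]_\gamma+2[B]_\gamma\|U\|_{L^\infty}.$$
The argument above then gives $[U]_\gamma\lesssim[\re BU]_\gamma+\|U\|_{L^\infty}$. We conclude with $\|U\|_{L^\infty}\le\eps[U]_\gamma+C_\eps\|U\|_{L^1}$.

It remains to show that $U\in C^\gamma$. With $E=\re BU$ we have
\begin{equation}\label{Eq::Translate}
\re(B\,\delta_hU)=\delta_hE-\re\big(\delta_hB\ U(e^{ih}\cdot)\big).
\end{equation}
By (i), $U\in H^p$ implies $\|\delta_hU\|_{L^p}=O(|h|^\gamma)$. Applying this and (F4) repeatedly, starting from $p=q$, we get $U\in C^\beta$ for all $\beta<\gamma$. Take $\beta=\gamma/2$. By (F2) the right side of \eqref{Eq::Translate} is $O(|h|^{\gamma/2})$ in $C^{\gamma/2}$. By \eqref{Eq::RHHold} with exponent $\gamma/2$, so is $\delta_hU$. Hence $\|\delta_h\delta_hU\|_{L^\infty}=O(|h|^\gamma)$, and (F3) applies.
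\end{proof}

\begin{lem}\label{Lem::Zero}
Let $B\in C^\gamma$, $U\in H^2$ and $\re BU=0$. If $U(\zeta_0)=0$ for some $\zeta_0\in\T$, then $|U(\zeta)|\le C|\zeta-\zeta_0|$ on $\cD$.
\end{lem}

\begin{proof}
By Lemma \ref{Lem::RH}(ii), $U\in C^\gamma(\cD)$. We may assume $\zeta_0=1$. Put $V(\zeta)=i\zeta(1-\zeta^2)^{-1}U(\zeta^2)$. Then $|V|\lesssim|1-\zeta^2|^{\gamma-1}$, so $V\in H^q$ for some $q>1$. The factor $i\zeta(1-\zeta^2)^{-1}$ is real on $\T$, so $\re B(\zeta^2)V(\zeta)=0$. By Lemma \ref{Lem::RH}(ii), $V$ is bounded.
\end{proof}

\section{Complex Geodesics and Jacobi Fields}\label{Sec::Geo}

\subsection{Review of complex geodesics}

A \textbf{complex geodesic}, or extremal disc, is a holomorphic map $f:\D\to D$ that is an isometry for the Kobayashi distances. Let $S:=D\times\{e\in\C^n:|e|=1\}$, a manifold of dimension $4n-1$. The next statement holds for $C^2$ boundaries.

\begin{prop}[{\cite{L84,KW}; see also \cite[Section 2.1]{W}}]\label{Prop::Geo}
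\begin{enumerate}
\item Any two points of $D$ lie on a complex geodesic. For $s=(z,e)\in S$ there is exactly one complex geodesic $f_s$ with $f_s(0)=z$ and $f_s'(0)\in\R_{>0}\,e$. It satisfies $\kappa_D(f_s(\zeta),f_s'(\zeta))=(1-|\zeta|^2)^{-1}$.
\item We have $f_s\in C^{1/2}(\cD)$ and $f_s(\T)\subset\partial D$. There is a unique holomorphic map $f_s^*\in C^{1/2}(\cD;\C^n)$, the \textbf{dual map}, such that
$$f_s'\cdot f_s^*=1\ \text{ on }\D,\qquad f_s^*=\zeta\,\mu_s\,\rho_z(f_s)\ \text{ on }\T,\text{ for some }0<\mu_s\in C^{1/2}(\T).$$
\end{enumerate}
\end{prop}

We write $\Phi_s:=(f_s,f_s^*)$ and drop the subscript when $s$ is fixed. The components of $f^*$ have no common zero in $\cD$. Hence there is a vector $\varphi$ with entries in the disc algebra such that
\begin{equation}\label{Eq::Bezout}
\varphi\cdot f^*=1.
\end{equation}

Let $d(z)=\dist(z,\partial D)$. We also use the following estimates, valid on every bounded $C^2$ strongly pseudoconvex domain (see \cite{Gr} and \cite[Section 2.3]{A}):
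\begin{equation}\label{Eq::Classical}
\kappa_D(z,v)\ge c\,|v|\,d(z)^{-1/2},\qquad K_D(z,w)\le C-\tfrac12\log\big(d(z)d(w)\big).
\end{equation}

\begin{lem}\label{Lem::Cont}
\begin{enumerate}
\item The map $s\mapsto\Phi_s$ is continuous from $S$ to $C(\cD)$.
\item For distinct $z,w\in\overline D$ there are $s\in S$ and $-1\le r_1<r_2\le1$ with $f_s(r_1)=z$ and $f_s(r_2)=w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a geodesic and $\delta=d(f(0))$. The second estimate in \eqref{Eq::Classical} gives $d(f(\zeta))\le C(1-|\zeta|)/\delta$. The first then gives
\begin{equation}\label{Eq::Deriv}
|f'(\zeta)|\le\frac{C\,d(f(\zeta))^{1/2}}{1-|\zeta|}\le\frac{C'}{(\delta(1-|\zeta|))^{1/2}}.
\end{equation}

(i) Let $s\to s_0$. By \eqref{Eq::Deriv} the $f_s$ are bounded in $C^{1/2}(\cD)$. Since $D$ is taut, every subsequential limit is a geodesic, and by uniqueness it is $f_{s_0}$. So $f_s\to f_{s_0}$ uniformly.

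By \eqref{Eq::Bezout} there is a polynomial map $\varphi_0$ with $|\varphi_0\cdot f_{s_0}^*-1|<\frac12$. The functions $g_s:=\zeta\mu_{s_0}\,\varphi_0\cdot\rho_z(f_s)$ converge in $C^{1/4}(\T)$ to $\varphi_0\cdot f^*_{s_0}$, so $\re g_s>0$ for $s$ near $s_0$. On $\T$ we have $\varphi_0\cdot f_s^*=(\mu_s/\mu_{s_0})g_s$. Hence $\log(\varphi_0\cdot f_s^*)$ is holomorphic, with imaginary part $\arg g_s$ on $\T$. By (F1) there are constants $c_s>0$ with $c_s\varphi_0\cdot f_s^*\to\varphi_0\cdot f^*_{s_0}$ uniformly. Thus $c_s\mu_s\to\mu_{s_0}$ and $c_sf_s^*\to f_{s_0}^*$ uniformly. Finally $c_s=f_s'(0)\cdot c_sf_s^*(0)\to1$.

(ii) Take $z_j\to z$ and $w_j\to w$ in $D$. Choose $s_j$ and real numbers $a_j<b_j$ with $f_{s_j}(a_j)=z_j$ and $f_{s_j}(b_j)=w_j$. After a real M\"obius transformation, $0\in[a_j,b_j]$ and $d\circ f_{s_j}$ attains its maximum $\delta_j$ over $[a_j,b_j]$ at $0$. By \eqref{Eq::Deriv},
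$$|z_j-w_j|\le C\int_0^1\min\big(\delta_j^{1/2}x^{-1},(\delta_jx)^{-1/2}\big)\,dx\le C\delta_j^{1/2}(1+|\log\delta_j|).$$
So $\delta_j$ is bounded below, and a subsequence of $(s_j,a_j,b_j)$ converges in $S\times[-1,1]^2$. Now use (i).
\end{proof}

\subsection{The linearized problem}

For $\zeta\in\T$, $z$ near $\partial D$ and $w\neq0$, put
$$R(\zeta,z,w):=\Big(\rho(z),\ \frac{\bar\zeta w}{|w|}-\frac{\rho_z(z)}{|\rho_z(z)|}\Big)\in\R\times\C^n=\R^{2n+1}.$$
This map is $C^{m,\alpha}$, and $R(\zeta,\Phi_s(\zeta))=0$. We write $D^jR$ for its derivatives in $(z,w)$, and set
$$A_s(\zeta):=DR(\zeta,\Phi_s(\zeta)),\qquad\Lambda_s(\zeta):=\ker A_s(\zeta)\subset\C^{2n}.$$
Let $Hu$ be the derivative of $\rho_z$ at $f(\zeta)$ in the real direction $u\in\C^n$. The real Hessian of $\rho$ is then $2\re(u_1\cdot Hu_2)$. Differentiating $R$ gives
\begin{equation}\label{Eq::Lambda}
\Lambda_s(\zeta)=\big\{(u,u^*):\ \re(\rho_z\cdot u)=0,\quad\bar\zeta u^*-\mu Hu\in\R\,\rho_z\big\}.
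\end{equation}
This space has real dimension $2n$. Thus $A_s(\zeta)$ is continuous in $(s,\zeta)$ and has constant rank, so
\begin{equation}\label{Eq::Dist}
\dist(U,\Lambda_s(\zeta))\lesssim|A_s(\zeta)U|,\qquad U\in\C^{2n}.
\end{equation}
For vectors in $\Lambda_s(\zeta)$, the symmetry of the Hessian and strong linear convexity give
\begin{gather}
\re\big[\bar\zeta(u_1^*\cdot u_2-u_2^*\cdot u_1)\big]=0,\label{Eq::Lagr}\\
\re\big[\bar\zeta\,u\cdot u^*\big]=\mu\re(u\cdot Hu)\ge c|u|^2\quad\text{if }u\cdot f^*(\zeta)=0.\label{Eq::Pos}
\end{gather}

Suppose that $U=(u,u^*)$ and $iU$ both lie in $\Lambda_s(\zeta)$. Then $u\cdot f^*(\zeta)=0$, and \eqref{Eq::Pos} applied to both vectors forces $u=0$. Now $u^*$ and $iu^*$ lie in $\R f^*(\zeta)$, so $U=0$. Hence the complex linear map $B_sU:=A_sU-iA_s(iU)$ is injective. Since $A_sU=\re B_sU$, the results of Section \ref{Sec::RH} apply to $A_s$.

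A \textbf{Jacobi field} along $f_s$ is a map $U=(u,u^*)\in H^2$ with $A_sU=0$ on $\T$. An example is $(0,f^*)$. If $\alpha>0$, then $B_s\in C^{\alpha/2}$, so Jacobi fields are continuous on $\cD$. Part (iii) below is a uniqueness statement of a type used by Lempert; compare \cite[Section 2.2]{W}.

\begin{lem}\label{Lem::Jacobi}
Let $(u,u^*)$ be a Jacobi field.
\begin{enumerate}
\item The function $u\cdot f^*$ belongs to $\mathfrak g:=\{a+ib\zeta-\bar a\zeta^2:a\in\C,\ b\in\R\}$.
\item If $u\equiv0$, then $u^*$ is a constant real multiple of $f^*$.
\item Let $u\cdot f^*\equiv0$. Suppose that $u(0)=u'(0)=0$, or that $u(r_1)=u(r_2)=0$ for some $-1\le r_1<r_2\le1$, where the values $\pm1$ are allowed only if $\alpha>0$. Then $u\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\re(\bar\zeta\,u\cdot f^*)=0$ on $\T$. Compare Fourier coefficients.

(ii) By \eqref{Eq::Lambda}, $u^*=\lambda f^*$ on $\T$ with $\lambda$ real. By \eqref{Eq::Bezout}, $\lambda=\varphi\cdot u^*\in H^2$, so $\lambda$ is constant.

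(iii) In the first case put $r_1=r_2=0$. Suppose that $r_j=\pm1$. Then $u^*(r_j)=\lambda f^*(r_j)$ for a real number $\lambda$, so the Jacobi field $(u,u^*-\lambda f^*)$ vanishes at $r_j$. By Lemma \ref{Lem::Zero}, $u\cdot u^*=u\cdot(u^*-\lambda f^*)=O(|\zeta-r_j|^2)$. Therefore in every case
$$\Theta(\zeta):=\frac{\zeta\ u(\zeta)\cdot u^*(\zeta)}{(\zeta-r_1)(1-r_1\zeta)(\zeta-r_2)(1-r_2\zeta)}$$
belongs to $H^1$ and vanishes at $0$. On $\T$ we have $(\zeta-r)(1-r\zeta)=\zeta|\zeta-r|^2$. So by \eqref{Eq::Pos},
$$0=\int_\T\re\Theta\ge c\int_\T\frac{|u|^2}{|\zeta-r_1|^2|\zeta-r_2|^2},$$
and $u\equiv0$.
\end{proof}

\section{Complex Geodesics with Parameters}\label{Sec::Para}

We work in a small coordinate ball of $S$.

\subsection{Estimates in $L^p$}

\begin{prop}\label{Prop::Lp}
For every $p<\infty$ the map $s\mapsto\Phi_s$ belongs to $C^{m,\alpha}_\loc(S;H^p)$. In particular, by Cauchy's formula, $(s,\zeta)\mapsto\Phi_s(\zeta)$ is $C^{m,\alpha}_\loc$ on $S\times\D$.
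\end{prop}

\begin{proof}
It suffices to consider $p\ge2$. Put $N(f,f^*):=\big(f(0),\,f'(0)/|f'(0)|,\,f'(0)\cdot f^*(0)\big)$. This is a smooth function of finitely many Taylor coefficients, and $N(\Phi_s)=(s,1)$. Define the real linear operator
$$L_s:H^p\to L^p\times\C^{2n+1},\qquad L_sU:=\big(A_sU,\ dN_{\Phi_s}U\big).$$

\emph{Step 1: $\|U\|_{L^p}\lesssim\|L_sU\|$.} Let $L_sU=0$. Then $U$ is a Jacobi field with $u(0)=0$ and $u'(0)=\lambda f'(0)$ for a real number $\lambda$. By Lemma \ref{Lem::Jacobi}(i), $u\cdot f^*=ib\zeta$. Differentiating at $0$ gives $\lambda=ib$, so $\lambda=b=0$. By parts (iii) and (ii) of that lemma, $u\equiv0$ and $u^*$ is a constant multiple of $f^*$. The last component of $dN$ gives $f'(0)\cdot u^*(0)=0$, so $U=0$.

Suppose now that $\|U_j\|_{L^p}=1$ and $L_sU_j\to0$. Along a subsequence the first $J+1$ Fourier coefficients converge. By Lemma \ref{Lem::RH}(i) this subsequence is Cauchy, and its limit contradicts injectivity. The constant is locally uniform because $s\mapsto L_s$ is norm continuous, by Lemma \ref{Lem::Cont}.

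\emph{Step 2: one derivative.} As $\tilde s\to s$ we have $\Phi_{\tilde s}\to\Phi_s$ uniformly. Taylor's formula for $R$ and $N$ therefore gives
$$\big\|L_s(\Phi_{\tilde s}-\Phi_s)-(0,\tilde s-s,0)\big\|=o(1)\,\|\Phi_{\tilde s}-\Phi_s\|_{L^p}.$$
By Step 1, $\|\Phi_{\tilde s}-\Phi_s\|_{L^p}\lesssim|\tilde s-s|$. So the images under $L_s$ of the difference quotients converge, and by Step 1 so do the quotients. The partial derivatives satisfy
\begin{equation}\label{Eq::First}
L_s\,\partial_i\Phi_s=(0,\partial_is,0),
\end{equation}
where $s$ on the right is regarded as a smooth map into $\C^{2n}$. They are continuous by Step 1.

\emph{Step 3: calculus rules.} Let $\A^{j,\gamma}$, $0\le\gamma\le1$, be the class of families that are $C^{j,\gamma}_\loc$ in $s$ with values in $L^p$ for every $p<\infty$. Step 2 says that $\Phi\in\A^{1,0}$. We need three rules.
\begin{enumerate}[label=(\alph*)]
\item $\A^{j,\gamma}$ is closed under products.
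\item If $F$ is $C^{j,\gamma}$ near the graphs of the $\Phi_s|_\T$ and $\Phi\in\A^{\max(j,1),0}$, then $F(\cdot,\Phi)\in\A^{j,\gamma}$, and the chain rule holds.
\item If $L_sU_s=E_s$, where $U_s\in\bigcap_pH^p$ and $\Phi,A,E\in\A^{j,\gamma}$, then $U\in\A^{j,\gamma}$.
\end{enumerate}
Rule (a) is H\"older's inequality. In (b), the chain rule follows from Taylor's formula and the uniform convergence, as in Step 2. The family $D^jF(\cdot,\Phi_s)$ is continuous, and for $\gamma>0$ its increment is at most $C\||\Phi_{\tilde s}-\Phi_s|^\gamma\|_{L^p}\lesssim|\tilde s-s|^\gamma$ in $L^p$. The only other term to check is $DF(\cdot,\Phi)\,\partial^j\Phi$ for $j\ge1$. For it we require in (b), when $\gamma>0$, that $\Phi\in\A^{j,\gamma}$ as well; this holds in the application below.

For (c), use
$$L_s(U_{\tilde s}-U_s)=E_{\tilde s}-E_s-(L_{\tilde s}-L_s)U_{\tilde s},\qquad\|(A_{\tilde s}-A_s)U_{\tilde s}\|_{L^p}\le\|A_{\tilde s}-A_s\|_{L^{2p}}\|U_{\tilde s}\|_{L^{2p}}.$$
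With Step 1 for the exponents $p$ and $2p$, this settles the case $j=0$. For $j\ge1$ it shows that the difference quotients of $U$ converge and that $L\,\partial_iU=\partial_iE-(\partial_iL)U$. We conclude by induction on $j$.

\emph{Step 4: induction.} Suppose $\Phi\in\A^{j,0}$ with $1\le j<m$. Then $A\in\A^{j,0}$ by (b), and $\Phi\in\A^{j+1,0}$ by (c) and \eqref{Eq::First}. Hence $\Phi\in\A^{m,0}\subset\A^{m-1,\alpha}$. Since $DR\in C^{m-1,\alpha}$, rule (b) gives $A\in\A^{m-1,\alpha}$. One more application of (c) gives $\Phi\in\A^{m,\alpha}$.
\end{proof}

For $\dot s\in T_sS$ the derivative $\partial_{\dot s}\Phi_s$ is a Jacobi field. By \eqref{Eq::First} its first component determines $\dot s$.

The elements $\chi\in\mathfrak g$ are the generators of the one-parameter groups $\psi_\tau$ of automorphisms of $\D$. We have $f_s\circ\psi_\tau=f_{s(\tau)}$ for a smooth curve $s(\tau)$. So there is $\dot s_\chi\in T_sS$, depending linearly on $\chi$, with
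\begin{equation}\label{Eq::Repar}
\partial_{\dot s_\chi}f_s=\chi f_s'.
\end{equation}
For rotations we have $\Phi_{(z,e^{i\theta}e)}(\zeta)=(f_s(e^{i\theta}\zeta),e^{-i\theta}f_s^*(e^{i\theta}\zeta))$. If $\mathsf V$ is the smooth vector field on $S$ that generates them, then
\begin{equation}\label{Eq::Rot}
\mathsf V\Phi_s=i\zeta\,\Phi_s'-(0,if_s^*).
\end{equation}

\subsection{Estimates in H\"older spaces}

The $C^{m,\beta}$ regularity in the next proposition is the kind of estimate obtained in \cite{L86}. The first bound in (ii) and the last assertion in (iii) carry the full exponent $\alpha$, and they are what Theorem \ref{Thm::Bdy} requires.

\begin{prop}\label{Prop::Hold}
Let $0<\beta<\alpha<1$.
\begin{enumerate}
\item $\|\partial_s^\nu\Phi_s\|_{C^\alpha}\lesssim1$ for $|\nu|\le m$.
\item If $|\nu|=m$ and $U=\partial^\nu_s\Phi_{\tilde s}-\partial^\nu_s\Phi_s$, then $\|A_sU\|_{L^\infty}\lesssim|\tilde s-s|^\alpha$ and $\|U\|_{C^\beta}\lesssim|\tilde s-s|^{\alpha-\beta}$.
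\item $\Phi\in C^{m,\beta}_\loc(S\times\cD)$. If $l+|\nu|\le m$ and $|\nu|<m$, then $\partial_\zeta^l\partial_s^\nu\Phi\in C^{0,\alpha}_\loc(S\times\cD)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{Eq::Rot}, $\Phi_s'$ is locally bounded in $H^2$. So $\Phi_s$ is locally bounded in $C^{1/2}$, and $B_s$ in $C^{\alpha/2}$. By Lemma \ref{Lem::RH}(ii) the Jacobi fields $\partial_i\Phi_s$ are locally uniformly bounded. By \eqref{Eq::Rot} again, the $\Phi_s$ are locally uniformly Lipschitz on $\cD$. Hence $\|D^jR(\cdot,\Phi_s)\|_{C^\alpha}\lesssim1$ for $j\le m$.

For $1\le|\nu|\le m$ the chain rule gives $A_s\partial_s^\nu\Phi_s=E_\nu(s)$, where $E_\nu$ is a linear combination of terms
$$D^jR(\cdot,\Phi_s)\big[\partial_s^{\nu_1}\Phi_s,\dots,\partial_s^{\nu_j}\Phi_s\big],\qquad2\le j\le|\nu|,\quad|\nu_i|<|\nu|.$$
Now (i) follows from Lemma \ref{Lem::RH}(ii) by induction on $|\nu|$.

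(ii) By (i), the $s$-derivatives of order less than $m$ are Lipschitz in $s$ with values in $C^\alpha$. Therefore
$$A_sU=E_\nu(\tilde s)-E_\nu(s)-(A_{\tilde s}-A_s)\,\partial_s^\nu\Phi_{\tilde s}$$
is $O(|\tilde s-s|^\alpha)$ in $L^\infty$. It is $O(1)$ in $C^\alpha$, so by (F2) it is $O(|\tilde s-s|^{\alpha-\beta})$ in $C^\beta$. Also $\|U\|_{L^1}\lesssim|\tilde s-s|^\alpha$ by Proposition \ref{Prop::Lp}. Apply \eqref{Eq::RHHold} with exponent $\beta$.

(iii) By \eqref{Eq::Rot}, each component of $\zeta^l\partial_\zeta^l\partial_s^\nu\Phi$ is a combination of $s$-derivatives of order at most $l+|\nu|$, with coefficients smooth in $s$. So (i) and the second bound in (ii) hold for all derivatives in $(s,\zeta)$ of order at most $m$. Since $\beta<\alpha$ is arbitrary, this gives $\Phi\in C_\loc^{m,\beta}(S\times\cD)$.

For the last assertion it remains to treat the regularity in $s$ of $W'=\partial_\zeta W$, where $W$ is a derivative of $\Phi$ of order $m-1$. Put $Y=W_{s+h}+W_{s-h}-2W_s$. Applying the bounds just obtained to $\partial_sW$ and to $W'$, we get
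$$\|Y\|_{C^\beta}\lesssim|h|^{1+\alpha-\beta},\qquad\|Y'\|_{C^\alpha}\lesssim1.$$
Comparing $Y'$ with a difference quotient of $Y$ over a segment of length $|h|$ in $\cD$ gives
$$\|Y'\|_{L^\infty}\lesssim|h|^{\beta-1}\|Y\|_{C^\beta}+|h|^\alpha\|Y'\|_{C^\alpha}\lesssim|h|^\alpha.$$
By (F3), $W'$ is $C^{0,\alpha}$ in $s$, uniformly in $\zeta$.
\end{proof}

\section{The Regularity Theorems}\label{Sec::Main}

\subsection{Geodesic coordinates and the gradient of $G$}

For $s\in S$ and $-1\le r_1<r_2\le1$ define
\begin{gather*}
X(s,r_1,r_2):=\big(f_s(r_1),f_s(r_2)\big),\qquad\Xi(s,r_1,r_2):=\big(c_1f_s^*(r_1),\,c_2f_s^*(r_2)\big),\\
c_1:=\frac{-(1-r_2^2)}{(r_2-r_1)(1-r_1r_2)},\qquad c_2:=\frac{1-r_1^2}{(r_2-r_1)(1-r_1r_2)}.
\end{gather*}
The coefficients are smooth, and
\begin{equation}\label{Eq::Cancel}
c_1(1-r_1^2)+c_2(1-r_2^2)=0.
\end{equation}
On $\C^{2n}$ we use the real pairing $\langle\xi,x\rangle:=\re(\xi\cdot x)$.

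\begin{lem}\label{Lem::Chart}
Let $x_0\in(D\times D)\setminus\Delta$. If $0<\alpha<1$, we also allow $x_0\in(\overline D\times\overline D)\setminus\Delta$. There are a smooth hypersurface $\Sigma\subset S$ and relatively open intervals $I_1,I_2\subset[-1,1]$ such that $X$ is a bi-Lipschitz $C^m$ diffeomorphism from $Q:=\Sigma\times I_1\times I_2$ onto a neighborhood of $x_0$ in $\overline D\times\overline D$. At the points $y\in Q$ with $|r_1|,|r_2|<1$ we have
\begin{equation}\label{Eq::Grad}
dG_{X(y)}=\langle\Xi(y),\cdot\rangle.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{Lem::Cont}(ii), $x_0=X(s,r_1,r_2)$ for some $(s,r_1,r_2)$. By Section \ref{Sec::Para}, $X$ is $C^m$ near this point.

Let $(\dot s,\dot r_1,\dot r_2)\in\ker dX$. Put $u=\partial_{\dot s}f$ and $\chi=u\cdot f^*=a+ib\zeta-\bar a\zeta^2$. Then $u(r_j)=-\dot r_jf'(r_j)$, and so $\chi(r_j)=-\dot r_j$. By \eqref{Eq::Repar}, $u-\chi f'$ is the first component of a Jacobi field. It is annihilated by $f^*$ and vanishes at $r_1$ and $r_2$. Lemma \ref{Lem::Jacobi}(iii) gives $u=\chi f'$, that is, $\dot s=\dot s_\chi$.

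Since $\chi(r_j)$ is real, $(1+r_j^2)\im a+br_j=0$ for $j=1,2$. The determinant of this system is $(r_2-r_1)(1-r_1r_2)\ne0$. Hence $\chi=a(1-\zeta^2)$ with $a$ real, and
\begin{equation}\label{Eq::Ker}
\ker dX\subseteq\R\cdot\big(\dot s_{1-\zeta^2},\ r_1^2-1,\ r_2^2-1\big).
\end{equation}
Choose $\Sigma\ni s$ transversal to $\dot s_{1-\zeta^2}\neq0$. Then $\dim Q=4n$ and $d(X|_Q)$ is invertible at our point.

If some $r_j$ equals $\pm1$, extend $f_s(r)$ by reflection to a $C^1$ map for $r$ near $\pm1$. We have $\rho(f_s(\pm1))=0$ and $\partial_r\rho(f_s(r))|_{r=\pm1}=\pm2/\mu_s(\pm1)$. So $\rho(f_s(r))$ has the sign of $|r|-1$ there. In all cases the first assertion now follows from the inverse function theorem.

By Proposition \ref{Prop::Lempert}, $G\circ X=\log\frac{r_2-r_1}{1-r_1r_2}$. Thus $G$ is $C^1$ and $d(G\circ X)=c_1dr_1+c_2dr_2$. On the other hand, let $(\dot s,\dot r_1,\dot r_2)$ be any tangent vector, with $u$ and $\chi$ as above. Then
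$$\langle\Xi,dX\rangle=\sum_jc_j\big(\re\chi(r_j)+\dot r_j\big)=\sum_jc_j\big((1-r_j^2)\re a+\dot r_j\big)=c_1\dot r_1+c_2\dot r_2$$
by \eqref{Eq::Cancel}. This proves \eqref{Eq::Grad}, which is Lempert's gradient formula written in two variables.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm::Int} and \ref{Thm::Convex}}

\begin{proof}[Proof of Theorem \ref{Thm::Int}]
Where $|r_1|,|r_2|<1$, the maps $X$ and $\Xi$ are $C^{m,\alpha}$ by Proposition \ref{Prop::Lp}. By Lemma \ref{Lem::Chart}, $dG=\langle\Xi\circ X^{-1},\cdot\rangle$ is $C^{m,\alpha}$. So $G$ and $K_D=\tanh^{-1}e^G$ are $C^{k,\alpha}_\loc$ off the diagonal.

It remains to treat $\hat G$ near $t=0$. Put $q_s(\zeta)=(f_s(\zeta)-z)/\zeta$, and for $\lambda>0$ and $|\lambda t|<1$ put
$$Z(s,\lambda,t):=\big(z,\ \lambda q_s(\lambda t),\ t\big),\qquad s=(z,e).$$
This map is $C^{m,\alpha}_\loc$. At $t=0$ it restricts to $(z,e,\lambda)\mapsto(z,\lambda|f_s'(0)|e)$, a diffeomorphism onto $D\times(\C^n\setminus\{0\})$. So $Z$ is a local diffeomorphism along $t=0$. We have $\hat G\circ Z=\log\lambda$, also at $t=0$. Hence $\hat G$ is $C^1$.

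Let $\zeta=\lambda t\neq0$ and $w=z+tv=f_s(\zeta)$. Formula \eqref{Eq::Grad} with $r_1=0$, applied to the rotated geodesic, reads
$$dG=\re\big[\zeta^{-1}f^*(\zeta)\cdot dw-(\zeta^{-1}-\bar\zeta)f^*(0)\cdot dz\big].$$
Substituting $dw=dz+t\,dv+v\,dt$ we find
\begin{equation}\label{Eq::Blow}
d\hat G=\re\Big[\Big(\frac{f^*(\zeta)-f^*(0)}\zeta+\bar\zeta f^*(0)\Big)\cdot dz+\frac{f^*(\zeta)}\lambda\cdot dv+\lambda\,\frac{f^*(\zeta)\cdot q(\zeta)-1}\zeta\,dt\Big].
\end{equation}
Since $f^*(0)\cdot q(0)=1$, both quotients by $\zeta$ are holomorphic on $\D$. By Proposition \ref{Prop::Lp} and Cauchy's formula, all coefficients are $C^{m,\alpha}_\loc$ in $(s,\lambda,t)$, including at $t=0$. By continuity \eqref{Eq::Blow} holds there too. Thus $\hat G$, and with it $\kappa_D=\exp\hat G|_{t=0}$, is $C^{k,\alpha}_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Convex}]
Fix $z$ and consider the Jacobi fields $(u,u^*)=\partial_{\dot s}\Phi$ with $\dot s=(0,\dot e)$. They satisfy $u(0)=0$ and $u\cdot f^*=ib\zeta$. Suppose $b=0$. Then $u\cdot u^*/\zeta\in H^1$, and the Poisson formula with \eqref{Eq::Pos} gives
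\begin{equation}\label{Eq::PosInside}
\re\frac{u(\zeta)\cdot u^*(\zeta)}\zeta\ge c\,\Big|\frac{u(\zeta)}\zeta\Big|^2,\qquad\zeta\in\D.
\end{equation}

The balls centered at $z$ are the sublevel sets of the $C^2$ function $G(z,\cdot)$. At $w=f_s(r)$, $0<r<1$, we have $d_wG=r^{-1}\re(f_s^*(r)\cdot dw)\ne0$. By \eqref{Eq::Ker} with $r_1=\dot r_1=0$, the map $(e,r)\mapsto f_{(z,e)}(r)$ has invertible differential. So every vector $\xi$ has the form $u(r)+\dot rf'(r)$. If $\xi\neq0$ is complex tangent to the level set, then $0=\xi\cdot f^*(r)=ibr+\dot r$, whence $b=\dot r=0$. Differentiating $d_wG$ along $\dot s$ gives $D_w^2G(\xi,\xi)=r^{-1}\re(u(r)\cdot u^*(r))$. This is positive by \eqref{Eq::PosInside}.

The boundary of the indicatrix is parametrized by $e\mapsto f'_{(z,e)}(0)$, and $d_v\kappa_D=\re(f^*(0)\cdot dv)$ by \eqref{Eq::Blow}. So its tangent vectors are $\xi=u'(0)$, and $D_v^2\kappa_D(\xi,\xi)=\re(u'(0)\cdot u^*(0))$. Write $(u,u^*)=(u_0,u_0^*)+b\,\mathsf V\Phi$, so that $u_0\cdot f^*\equiv0$. Then $u_0'(0)\cdot f^*(0)=0$. Differentiating $f'\cdot f^*=1$ gives $f'(0)\cdot u_0^*(0)=0$. By \eqref{Eq::Rot} and \eqref{Eq::PosInside},
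$$D_v^2\kappa_D(\xi,\xi)=\re\big(u_0'(0)\cdot u_0^*(0)\big)+b^2\ge c|u_0'(0)|^2+b^2.$$
This is positive unless $\xi=u_0'(0)+ibf'(0)$ vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{Thm::Bdy}}

Take a chart $X:Q\to\overline D\times\overline D$ from Lemma \ref{Lem::Chart}. Choose coordinates on $S$ in which $\Sigma$ is a coordinate hyperplane, and shrink $Q$ to a small box. Its coordinates are $y=(y_1,\dots,y_{4n})$, the last two being $r_1$ and $r_2$. Write $X_i=\partial X/\partial y_i$.

Define $P$ by $dG=\langle P,\cdot\rangle$, so that $P\circ X=\Xi$. By Proposition \ref{Prop::Hold}(iii), $X$ and $\Xi$ are $C^{m,\alpha/2}$ on $Q$. Hence the derivatives of $G$ up to order $k$ extend continuously to $X(Q)$, and the symmetric tensor $T:=(D^kG)\circ X$ is $C^{0,\alpha/2}$.

For $y,\tilde y\in Q$ write $\delta F=F(\tilde y)-F(y)$ and $\ell=|\tilde y-y|$. Quantities without $\delta$ are evaluated at $y$. The $X_i$ form a uniformly nondegenerate basis and $X^{-1}$ is Lipschitz. So it suffices to prove
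\begin{equation}\label{Eq::Goal}
\delta T\,[X_{i_0},\dots,X_{i_m}]=O(\ell^\alpha)
\end{equation}
for all indices. We may assume that $y$ and $\tilde y$ differ only in $s$ or only in $(r_1,r_2)$.

\emph{Step 1: an identity for $\delta T$.} Let $\partial^\nu=\partial_{i_1}\cdots\partial_{i_m}$. We claim that
\begin{equation}\label{Eq::Chain}
\delta\big(D^mP\circ X\big)[X_{i_1},\dots,X_{i_m}]=\delta\partial^\nu\Xi-(DP\circ X)\,\delta\partial^\nu X+O(\ell^\alpha).
\end{equation}
If $m\ge2$, the chain rule gives
$$\partial^\nu\Xi=(D^mP\circ X)[X_{i_1},\dots,X_{i_m}]+(DP\circ X)\,\partial^\nu X+F,$$
where $F$ involves only derivatives of $P$ and $X$ of order less than $m$. The functions $F$, $X_i$ and $DP\circ X$ are Lipschitz, and \eqref{Eq::Chain} follows. If $m=1$, apply $\delta$ to $\partial_i\Xi=(DP\circ X)X_i$. This gives \eqref{Eq::Chain} with the error $-\delta(DP\circ X)\,\delta X_i=O(\ell^{\alpha/2}\ell^{\alpha/2})$.

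Pair \eqref{Eq::Chain} with $X_{i_0}$. Since $D^2G$ is symmetric, $\langle(DP\circ X)x,X_{i_0}\rangle=\langle\partial_{i_0}\Xi,x\rangle$ for every $x$. Therefore
\begin{equation}\label{Eq::Sympl}
\delta T\,[X_{i_0},\dots,X_{i_m}]=\langle\delta\partial^\nu\Xi,X_{i_0}\rangle-\langle\partial_{i_0}\Xi,\delta\partial^\nu X\rangle+O(\ell^\alpha).
\end{equation}

\emph{Step 2: directions along the geodesic.} Suppose that one of the indices corresponds to $r_1$ or $r_2$. By the symmetry of $T$ we may assume that it is among $i_1,\dots,i_m$. Then $\partial^\nu$ contains fewer than $m$ derivatives in $s$. By Proposition \ref{Prop::Hold}(iii), $\delta\partial^\nu X$ and $\delta\partial^\nu\Xi$ are $O(\ell^\alpha)$, and \eqref{Eq::Goal} follows. If all indices correspond to $s$, and $y,\tilde y$ differ only in $(r_1,r_2)$, the same conclusion follows from Proposition \ref{Prop::Hold}(i).

\emph{Step 3: transversal directions.} In the remaining case all indices correspond to $s$, and $y=(s,r_1,r_2)$, $\tilde y=(\tilde s,r_1,r_2)$. Put
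$$(u,u^*):=\partial_s^\nu\Phi_{\tilde s}-\partial_s^\nu\Phi_s,\qquad(v,v^*):=\partial_{i_0}\Phi_s,\qquad\omega:=u^*\cdot v-v^*\cdot u.$$
The function $\omega$ is holomorphic on $\D$ and continuous on $\cD$. The two main terms of \eqref{Eq::Sympl} add up to
\begin{equation}\label{Eq::Main}
c_1\re\omega(r_1)+c_2\re\omega(r_2).
\end{equation}
At every $\zeta\in\T$ the vector $(v,v^*)$ is bounded and lies in $\Lambda_s(\zeta)$. By Proposition \ref{Prop::Hold}(ii) and \eqref{Eq::Dist}, the vector $(u,u^*)$ lies within $O(\ell^\alpha)$ of $\Lambda_s(\zeta)$. So \eqref{Eq::Lagr} gives $\re(\bar\zeta\omega)=O(\ell^\alpha)$ on $\T$.

The holomorphic function $\psi(\zeta):=\big(\omega(\zeta)-\omega(0)+\overline{\omega(0)}\zeta^2\big)/\zeta$ satisfies $\re\psi=\re(\bar\zeta\omega)$ on $\T$. By the maximum principle, $\re\psi=O(\ell^\alpha)$ on $\cD$. For real $r$,
$$\re\omega(r)=(1-r^2)\re\omega(0)+r\re\psi(r).$$
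By \eqref{Eq::Cancel} the terms containing $\omega(0)$ cancel in \eqref{Eq::Main}. Hence \eqref{Eq::Main} is $O(\ell^\alpha)$. This proves \eqref{Eq::Goal} and the theorem.\qed

\section{The Sharpness of the Estimates}\label{Sec::Sharp}

\subsection{Two elementary examples}

\begin{proof}[Proof of Theorem \ref{Thm::Sharp}(i)]
Put $M(w)=|w|(1+\eps\phi([w]))$. For small $\eps$ the balanced domain $D=\{M<1\}$ is strongly convex with $C^{k,\alpha}$ boundary. By the Schwarz lemma, $\kappa_D(0,\cdot)=M$ and $\tanh K_D(0,\cdot)=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Sharp}(ii)]
We start from the classical failure of Kellogg's theorem at integer orders. Let $\psi$ be holomorphic on $\D$ with $\partial_\theta^{k-1}\psi(e^{i\theta})=\sum_{j\ge2}e^{ij\theta}/(j\log j)$. The imaginary part of this series converges uniformly, and its real part is unbounded. So $\psi\in C^{k-2}(\T)$ and $\im\psi\in C^{k-1}(\T)$, while $\re\psi\notin C^{k-2,1}(\T)$.

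Define $F$ by $F(0)=0$ and $F'=e^{\eps\psi}$. The curve $F(e^{i\theta})$ has tangent angle $\theta+\frac\pi2+\eps\im\psi$. For small $\eps$, this angle and the arc length are $C^{k-1}$ functions of $\theta$ with positive derivatives. Hence $F$ maps $\D$ conformally onto a strongly convex domain $\Omega\subset\C$ with $C^k$ boundary.

Write $\Omega=\{\rho_0<0\}$, where $\rho_0\in C^k(\C)$ has positive definite Hessian, and put
$$D=\{\rho_0(z_1)+|z_2|^2+\dots+|z_n|^2<0\}.$$
This domain is strongly convex and $C^k$, and it retracts holomorphically onto $\Omega\times\{0\}$. Therefore $G_D(0,(z_1,0))=\log|F^{-1}(z_1)|$. The gradient of this function at $F(e^{i\theta})$ has length $e^{-\eps\re\psi(e^{i\theta})}$. If $G_D(0,\cdot)$ were $C^{k-1,1}$ up to the boundary, this length would be $C^{k-2,1}$ in $\theta$, which it is not.
\end{proof}

\subsection{A logarithmic loss for the geodesics}

As in the examples of \cite{LY}, the mechanism is the unboundedness of a singular integral on $L^\infty$.

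\begin{proof}[Proof of Theorem \ref{Thm::Sharp}(iii)]
Let $\sigma=k+\alpha$ and $y=\im z_1$, and put
$$h(z):=\frac{|z_2|^\sigma\,y}{(y^2+|z_2|^2)^{1/2}},\qquad D:=\{z\in\C^2:|z|<2,\ |z|^2-1+\eps h(z)<0\}.$$
As a function of $(y,z_2)\in\R^3$, $h$ is positively homogeneous of degree $\sigma$ and $C^{k,\alpha}$ away from the origin. So $h\in C^{k,\alpha}_\loc$. Moreover $|\nabla^jh|\lesssim|z_2|^{\sigma-j}$ for $j\le2$. Fix $\eps>0$ so small that $D$ is strongly convex and contained in $\{|z_1|<1\}$.

For small real $t$, let $f_t$ be the geodesic with $f_t(0)=0$ and $f_t'(0)\in\R_{>0}\,(1,t)$. Then $f_0(\zeta)=(\zeta,0)$ and $f_0^*=(1,0)$. Along $f_0(\T)$ the defining function has the same $2$-jet as that of the ball. So the operator $L$ in \eqref{Eq::First} is the one for the ball, and $\partial_tf_t|_{t=0}=(0,\zeta)$. By Proposition \ref{Prop::Hold}(iii), as $t\to0^+$,
$$f_t(\zeta)=(\zeta,t\zeta)+O(t^{1+\alpha/2}),\qquad f_t^*(\zeta)=(1,0)+O(t),$$
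uniformly on $\cD$. Hence the ratios $a_t:=f_{t,2}/f_{t,1}$ and $b_t:=f^*_{t,2}/f^*_{t,1}$ are holomorphic on $\D$, with $a_t(0)=t$ and $a_t=O(t)$.

On $\T$ we have $b_t=\rho_{z_2}(f_t)/\rho_{z_1}(f_t)$, which can be written as
\begin{equation}\label{Eq::Ratio}
b_t=\overline{a_t}+\eps E_t,\qquad E_t:=\frac{h_{z_2}(f_t)-\overline{a_t}\,h_{z_1}(f_t)}{\overline{f_{t,1}}+\eps h_{z_1}(f_t)}.
\end{equation}
The bounds on $h$ give $E_t=E_t^0+O(t^{\sigma-1+\alpha/2})$, where
$$E_t^0(e^{i\theta}):=e^{i\theta}h_{z_2}(e^{i\theta},te^{i\theta})=t^{\sigma-1}\,\eta\Big(\frac{\sin\theta}t\Big),\qquad\eta(x):=\frac x{2\sqrt{1+x^2}}\Big(\sigma-\frac1{1+x^2}\Big).$$
Both $E_t$ and $E_t^0$ are Lipschitz on $\T$, uniformly in $t$. By (F2), $\|E_t-E_t^0\|_{C^\beta}\lesssim t^{\sigma-1}$ for a small $\beta>0$.

Let $\Pi$ be the projection onto the strictly negative frequencies. It is bounded on $C^\beta$. Applying it to \eqref{Eq::Ratio} gives
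$$\overline{a_t}-t=-\eps\,\Pi E_t^0+O(t^{\sigma-1}).$$
The function $\eta$ is odd, and it is comparable to $\min(x,1)$ for $x>0$. Therefore
$$|\Pi E_t^0(1)|=\frac1{2\pi}\int_0^\pi E_t^0(e^{i\theta})\cot\frac\theta2\,d\theta$$
is comparable to $t^{\sigma-1}\log(1/t)$, and so is $|a_t(1)-t|$.

Suppose that $t\mapsto f_t(1)$ were $C^{k-1,\alpha}$ near $0$. Then so would be $a_t(1)-t$. This function is $o(t^{k-1})$ as $t\to0^+$, so its Taylor polynomial of degree $k-1$ would vanish. It would then be $O(t^{\sigma-1})$, a contradiction.
\end{proof}

\end{document}
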